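\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Modified wave operators for the Vlasov--Poisson system without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We develop the scattering theory of the three-dimensional Vlasov--Poisson system for data of finite mass that are bounded by $\jp{x,v}^{-a}$, with $a>3$. No derivative is required, and the condition on $a$ is sharp. The modified wave operators are bicontinuous in this class. They restrict to homeomorphisms of weighted $W^{N,p}$ spaces whenever $Np>6$ and $1\le p\le\infty$. They are defined on every nonnegative state, regardless of size or energy, and their range is characterised by a decay condition on the density. In the repulsive case, all nonnegative spherically symmetric data of the class scatter.
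\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the scattering of rough solutions to the Vlasov--Poisson system
\begin{equation}\label{VP}\tag{VP}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=K*\rho,\qquad K(x)=-\frac{\lambda x}{4\pi|x|^3},
\end{equation}
where
\begin{itemize}
\item the unknown $f(t,x,v)$, with $(x,v)\in\R^3\times\R^3$, is real valued and has no sign unless we say so,
\item $\rho=\int f\,dv$ is the spatial density and $F$ is the force,
\item $\lambda=1$ is the gravitational case and $\lambda=-1$ the electrostatic one.
\end{itemize}
Regular and localised nonnegative data give global solutions \cite{Pf,Sc,LP}, and small ones disperse \cite{BD}.

\subsection{Modified scattering and regularity}
Small regular solutions converge along logarithmically corrected straight lines \cite{CK,IPWW}. The profile
\begin{equation}\label{g}
g(t,x,v):=f\big(t,x+tv-E_\infty(v)\log\jp t,v\big),\qquad E_\infty:=K*\int f_\infty(x,\cdot)\,dx,
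\end{equation}
tends to an asymptotic state $f_\infty$ as $t\to+\infty$. Flynn, Ouyang, Pausader and Widmayer \cite{FOPW} proved this for $W^{1,\infty}$ data, their a priori bounds using moments only. They also constructed the wave operator $f_\infty\mapsto f(0)$ on weighted $W^{2,\infty}$ states, large ones included. They left open the optimal topology, and whether the scattering map preserves any space.

Bigorgne \cite{Bi} answered the second question. He showed that the wave operators are homeomorphisms between open subsets of spaces $\mathcal B_N$ of type $W^{N,p}$, where
\[
\tfrac32<p<\infty,\qquad N\ge2\lfloor3/p\rfloor+2,
\]
with weights at least $\jp x^7\jp v^7$. For $\lambda=-1$, building on \cite{Ho,Pa1}, he also proved that compactly supported, nonnegative, spherically symmetric $C^N$ solutions are asymptotically stable. We have two aims.
\begin{enumerate}
\item Remove every regularity assumption from this theory, and lower the weights to their threshold.
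\item Describe the domain and the range of the wave operators for large data.
\end{enumerate}
Scattering without derivatives has been studied in neighbouring problems. Kepka and Widmayer \cite{KW} treat radial Lagrangian solutions near a point mass, and Cavanagh \cite{Ca} treats the Vlasov--Hartree system with compactly supported kinetic data. Characteristics are also the main tool of \cite{HP}, for Riesz interactions. We know of no earlier construction of wave operators for \eqref{VP} on merely bounded states.

\subsection{Statement of the main results}
We write $\xi=(x,v)$ and fix $a>3$.

\begin{Def}
Let $\X$ be the space with norm $\|f\|_\X:=\|f\|_{L^1}+\|\jp\xi^af\|_{L^\infty}$. A sequence \emph{converges boundedly} if it is bounded in $\X$ and converges in $L^1$.

Let $N\ge0$ and $1\le p\le\infty$ satisfy
\[
Np>6\qquad\text{or}\qquad(N,p)=(0,\infty).
\]
We denote by $\Y=\Y^{N,p}$ the completion of $C_c^\infty(\R^6)$ for the norm
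\[
\|f\|_\Y:=\|f\|_{L^1}+\sum_{|\alpha_x|+|\alpha_v|\le N}\big\|\jp\xi^{a+\delta|\alpha_x|}\partial_x^{\alpha_x}\partial_v^{\alpha_v}f\big\|_{L^p}.
\]
Here $\delta$ is any number in $(0,\delta_0]$, where $\delta_0[a,N]>0$ is fixed in Section \ref{Secreg}. By Sobolev embedding, $\Y\hookrightarrow\X$.
\end{Def}

A \emph{solution} on an interval $I$ is a function $f\in C(I;L^1)\cap L^\infty_{\rm loc}(I;\X)$ which is constant along the characteristics. These are well defined because $F$ is bounded and log-Lipschitz. A solution \emph{scatters to} $f_\infty\in\X$ if the profile \eqref{g} converges boundedly to $f_\infty$ as $t\to+\infty$.

\begin{Th}\label{Th1}
There exist $\varepsilon_0[a],C[a]>0$ such that the following holds if $\|f_0\|_\X\le\varepsilon_0$.
\begin{enumerate}[label=(\Alph*)]
\item \textup{Global existence and decay.} There is a unique solution with $f(0)=f_0$. It is global, and
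\[
\jp t^3\|\rho(t)\|_{L^\infty}+\jp t^2\|F(t)\|_{L^\infty}\le C\|f_0\|_\X .
\]
\item \textup{Modified scattering.} It scatters to some $f_\infty\in\X$, and $\sup_{t\geq0}\|g(t)\|_\X\le C\|f_0\|_\X$.
\item \textup{Convergence in the topology of the data.} If $f_0\in\Y$, with a norm of any size, then $f_\infty\in\Y$ and $g(t)\to f_\infty$ in $\Y$. The same is true with $\Y$ replaced by $L^r(\jp\xi^md\xi)$, for $1\le r<\infty$ and $m\ge0$.
\end{enumerate}
Conversely, if $\|f_\infty\|_\X\le\varepsilon_0$, exactly one solution scatters to $f_\infty$. It is global, and \textup{(A)--(C)} hold with the roles of $f_0$ and $f_\infty$ exchanged.
\end{Th}

\begin{Rq}
The theorem is false for $a=3$. The function $\varepsilon\jp\xi^{-3}\mathbf 1_{\{|x||v|\le1\}}$ is integrable, but both of its marginals are unbounded. So the density bound in (A) fails, whether this function is used as initial or as asymptotic state.
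\end{Rq}

\begin{Def}
Let $\mathcal D_+\subset\X$ be the set of data whose solution exists on $\R_+$ and scatters, and let $\mathcal O_+$ be the set of the corresponding asymptotic states. The modified wave operator $\W_+:\mathcal O_+\to\mathcal D_+$ maps $f_\infty$ to $f(0)$. We define $\mathcal D_-$, $\mathcal O_-$ and $\W_-$ through the symmetry $f\mapsto f(-t,x,-v)$.
\end{Def}

\begin{Th}\label{Th2}
The map $\W_\pm$ is a well-defined bijection, with the following properties.
\begin{itemize}
\item A sequence converging boundedly to a point of $\mathcal O_\pm$ (resp.\ $\mathcal D_\pm$) eventually lies in that set. In particular, both sets are open in $\X$.
\item $\W_\pm$ and $\W_\pm^{-1}$ preserve bounded convergence.
\item $\W_\pm$ is a homeomorphism from $\mathcal O_\pm\cap\Y$ onto $\mathcal D_\pm\cap\Y$ for the norm of $\Y$, and \textup{(C)} holds for all data in $\mathcal D_+$.
\item $\W_\pm^{-1}$ is not uniformly continuous on any neighbourhood of $0$ in $\Y$.
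\end{itemize}
\end{Th}

\begin{Th}\label{Th3}
The following statements hold without any smallness assumption.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda=\pm1$, every nonnegative element of $\X$ belongs to $\mathcal O_\pm$.
\item A solution on $\R_+$ scatters if and only if $\int_2^\infty t\log t\,\|\rho(t)\|_{L^\infty}dt<\infty$. In that case $\|\rho(t)\|_{L^\infty}\lesssim\jp t^{-3}$.
\item For $\lambda=-1$, every nonnegative spherically symmetric element of $\X$ belongs to $\mathcal D_\pm$.
\end{enumerate}
\end{Th}

The wave operators preserve the sign and, by uniqueness, spherical symmetry. We deduce the following.

\begin{Cor}
The scattering map $\mathscr S=\W_+^{-1}\circ\W_-$ is a homeomorphism between two open neighbourhoods of $0$ in $\Y$. If $\lambda=-1$, its domain contains the whole cone of nonnegative spherically symmetric elements of $\Y$, and it maps this cone onto itself.
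\end{Cor}

\begin{Rq}
The pairs $(N,p)$ of \cite{Bi} satisfy $Np>6$, and $\mathcal B_N\subset\Y^{N,p}$ when $a+N\delta\le7$. Our hypotheses are therefore weaker. The cases $N\le1$, $p\le3/2$ and $p=\infty$ are new. Moreover, a perturbation of a scattering solution only has to be bounded in $\X$ and small in $L^1$.

For compactly supported $C^1$ solutions, Pankavich \cite{Pa2} derived scattering from $\|F(t)\|_{L^\infty}\lesssim t^{-5/3-\epsilon}$. That assumption gives $\|\rho(t)\|_{L^\infty}\lesssim t^{-2-3\epsilon}$, hence the condition in (ii).
\end{Rq}

\begin{Rq}
We do not settle the question, raised in \cite{FOPW}, of whether all large nonnegative solutions scatter when $\lambda=-1$. Theorem \ref{Th3} answers it in spherical symmetry and reduces the general case to the bound in (ii). Also, our norms differ from those of \cite{Bi}, and we do not revisit the Lipschitz estimate with loss of one derivative proved there.
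\end{Rq}

\subsection{Strategy of the proof}
We never differentiate the Vlasov equation. After compactifying time, in the spirit of the pseudo-conformal inversion of \cite{FOPW}, we work with the flow of a log-Lipschitz field.
\begin{itemize}
\item Bardos and Degond \cite{BD} obtain dispersion from a Jacobian, which need not exist here. We use a finite-difference substitute (Lemma \ref{twist}). It only compares particles whose momenta differ by at least one, and it loses no logarithm in the density.
\item The equations of motion are singular at $t=\infty$, but two trajectories with the same limit approach each other at a compensating rate. An Osgood argument, of the type used in finite time in \cite{Lo}, then applies from infinity.
\item The profile is the datum composed with a volume-preserving homeomorphism, which converges. So convergence holds in every space on which these compositions are uniformly bounded and strongly continuous. Top-order convergence is also obtained from the flow, by approximation, in \cite{Bi}.
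\item The flow has to be as smooth as the data, while the field is almost one derivative smoother. This margin replaces top-order elliptic regularity and allows $p=1$ and $p=\infty$.
\end{itemize}

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{Secprel}} introduces the compactified variables and the field estimates.
\item \textbf{Section \ref{Secchar}} studies the characteristics of a given field.
\item \textbf{Section \ref{Secnl}} proves existence, scattering and stability in $\X$.
\item \textbf{Section \ref{Seclarge}} completes the proof of Theorem \ref{Th3}.
\item \textbf{Section \ref{Secreg}} treats the spaces $\Y^{N,p}$ with $N\ge1$.
\end{itemize}

\section{Preliminaries}\label{Secprel}

\subsection{Notations}
We set $\Lambda(r)=1+\log_+(1/r)$ and $\omega(r)=r\Lambda(r)$. The function $\omega$ is increasing, and
\[
\omega(rr')\le\omega(r)\omega(r'),\qquad\omega(r)\le1+r,\qquad\min(1,\omega(r))\lesssim r^{1/2}.
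\]
We use Osgood's lemma in the following form. If a bounded $U\ge0$ satisfies $U(s)\le U_0+\int_{s_0}^sb\,\omega(U)$, with $0\le U_0\le1$ and $0\le b\in L^1$, then $U\le CU_0^\gamma$, where $C,\gamma>0$ depend only on $\|b\|_{L^1}$.

Let $t=\cot s$, with $s\in(0,\pi/2]$, so that $\sin s=\jp t^{-1}$ and $s=0$ corresponds to $t=\infty$. Put $\ell(s)=\log\jp t$. Then $\dot\ell=-\cot s$ and $\ell\lesssim\Lambda(s)$. We define
\[
y=x-tv,\qquad q=y\sin s+v\cos s=\frac{x}{\jp t},\qquad w=y\cos s-v\sin s .
\]
The map $(y,v)\mapsto(q,w)$ is an isometry. With $h(s,y,v)=f(t,y+tv,v)$, we have
\[
\varrho(s,q):=\jp t^3\rho(t,\jp tq)=\int h\,dw,\qquad E(s,q):=\jp t^2F(t,\jp tq)=K*\varrho .
\]
The characteristics become
\begin{equation}\label{ode}
\dot y=\cot s\,E(s,q),\qquad\dot v=-E(s,q).
\end{equation}
In particular $\dot q=w$ and $|(\dot y,\dot v)|=|E|/\sin s$. Integrating from a time $s_0$ gives
\begin{equation}\label{duh}
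q(s)=y(s_0)\sin s+v(s_0)\cos s+\int_s^{s_0}\frac{\sin(\tau-s)}{\sin\tau}E(\tau,q(\tau))\,d\tau ,
\end{equation}
where the kernel lies in $[0,1]$ if $s\le s_0$. For $s>0$, the flow of a bounded log-Lipschitz field consists of volume-preserving homeomorphisms. If $|E|\le A$, it follows that a transported function satisfies
\begin{equation}\label{crude}
\|h(s)\|_\X\lesssim\big(1+A\Lambda(\min(s,s_0))\big)^a\|h(s_0)\|_\X .
\end{equation}

\subsection{Estimates for the force field}
We begin with two classical bounds.

\begin{Lem}\label{kernel}
We have $\|K*\varrho\|_{L^\infty}\lesssim\|\varrho\|_{L^1}^{1/3}\|\varrho\|_{L^\infty}^{2/3}$. Next, let $\mu$ be a finite signed measure and let $Q_1,Q_2$ be maps into $\R^3$ with $|Q_1-Q_2|\le r$. If both images of $|\mu|$ have norm at most $A$ in $L^1\cap L^\infty$, then
\[
\|K*(Q_{1\#}\mu)-K*(Q_{2\#}\mu)\|_{L^\infty}\lesssim A\,\omega(r).
\]
In particular, $K*\varrho$ has modulus of continuity $C\|\varrho\|_{L^1\cap L^\infty}\,\omega$.
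\end{Lem}
\begin{proof}
For the first bound, split the convolution at a radius and optimise. For the second, fix $q$. The set where $|q-Q_1|\le2r$ contributes $O(Ar)$. On its complement, $|K(q-Q_1)-K(q-Q_2)|\lesssim r|q-Q_1|^{-3}$, which contributes $O(A\omega(r))$. The last claim is the case where $Q_2$ is a translate of $Q_1$.
\end{proof}

\begin{Def}
Let $\beta=\min(\frac18,\frac{a-3}6)$. For an interval $J$, we denote by $\mathcal A(J,A)$ the set of fields such that, for all $s,s'\in J$,
\[
|E(s,q)|\le A\jp q^{-\beta},\qquad|E(s,q)-E(s',q')|\le A\big(|s-s'|^\beta+\omega(|q-q'|)\big).
\]
We call them \emph{admissible}. If $J$ is compact, $\mathcal A(J,A)$ is convex and compact for the uniform norm.
\end{Def}

Consider the characteristics of a given field on $J\subset(0,\pi/2]$. Suppose that they are indexed by a \emph{label} $\xi\in\R^6$, in such a way that $\xi\mapsto(y,v)(s,\xi)$ is a volume-preserving homeomorphism. We will use two properties, with a constant $M\ge1$.
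\begin{enumerate}[label=(H\arabic*)]
\item For all $s$, $q_0$ and $R\ge1$, the set $\{w(s,\xi):q(s,\xi)=q_0,\ \jp\xi\le R\}$ has diameter at most $MR$.
\item For all $s$ and $\xi$, $|q(s,\xi)|+s^{1/4}|w(s,\xi)|\le M\jp\xi$.
\end{enumerate}

\begin{Lem}\label{field}
Let $f_*\in\X$ and let $\tilde\varrho(s)$ be the image of $f_*\,d\xi$ under $q(s,\cdot)$. If \textup{(H1)} holds, then $\|\tilde\varrho(s)\|_{L^1\cap L^\infty}\le C\|f_*\|_\X$. If \textup{(H2)} also holds, then $K*\tilde\varrho\in\mathcal A(J,C\|f_*\|_\X)$. The constant $C$ depends only on $a$ and $M$.
\end{Lem}
\begin{proof}
Assume $\|f_*\|_\X=1$. The density is an integral in $w$. By (H1), the labels with $R\le\jp\xi\le2R$ contribute $O(R^{3-a})$ to it. Summing over dyadic values gives the first claim. With Lemma \ref{kernel}, it also shows that the labels with $\jp\xi\ge R$ generate a field of size $O(R^{-4\beta})$.

To bound the field at a distant point $q_0$, take $R=|q_0|/(2M)$. By (H2), the other labels are at distance at least $|q_0|/2$ from $q_0$, and contribute $O(|q_0|^{-2})$.

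To compare two times at distance $d\le1$, take $R=d^{-1/4}$. Since $\dot q=w$, the other labels move by $O(Rd^{3/4})=O(d^{1/2})$. By Lemma \ref{kernel}, their field changes by $O(\omega(d^{1/2}))=O(d^\beta)$.
\end{proof}

If $\inf J=0$, the field in this lemma extends to $s=0$. Its value there is generated by the image of $f_*\,d\xi$ under $\lim_{s\to0}q(s,\cdot)$.

\section{Analysis of the characteristics}\label{Secchar}

In this section, the field $E$ is given. The symbol $\Delta$ denotes the difference between two characteristics.

\subsection{Dispersion}

\begin{Lem}\label{twist}
There is an absolute constant $c_0>0$ with the following property. Let $0<s\le s_0$. Assume that $E(\tau,\cdot)$ has modulus of continuity $L(\tau)\omega$, with $\int_s^{s_0}L\Lambda\,d\tau\le c_0$. Then \textup{(H1)} holds at time $s$, with $M=4$, for the labels $\xi=(y,v)(s_0)$.
\end{Lem}
\begin{proof}
Take two characteristics with $\Delta q(s)=0$ and $d:=|\Delta w(s)|\ge1$. Let $D=(\Delta y,\Delta v)$, so that $|D(s)|=d$. As long as $|D|\le2d$, we have $|\Delta q(\tau)|\le2d\tau$, because $\dot q=w$. Since $\omega(2d)=2d$, this gives
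\[
|\dot D(\tau)|\le\frac{L(\tau)\,\omega(2d\tau)}{\sin\tau}\le\pi d\,L(\tau)\Lambda(\tau).
\]
With $c_0=1/(2\pi)$, we obtain $|D(\tau)-D(s)|\le d/2$ on $[s,s_0]$. The two labels are thus at distance at least $d/2$. If both satisfy $\jp\xi\le R$, then $d\le4R$.
\end{proof}

\subsection{Convergence of the flow}
We write $E_0=E(0,\cdot)$.

\begin{Pro}\label{flow}
Let $E\in\mathcal A([0,T],A)$. Along every characteristic, $(y+\ell E_0(v),v)$ has a limit $\zeta$ as $s\to0$, and every $\zeta\in\R^6$ is the limit of exactly one characteristic. The maps
\[
\Psi_s(\zeta):=\big(y(s)+\ell(s)E_0(v(s)),\,v(s)\big),\qquad\Psi_0:=\mathrm{id},
\]
are volume-preserving homeomorphisms, with $\jp{\Psi_s(\zeta)}\simeq\jp\zeta$. Both $\Psi_s(\zeta)$ and $\Psi_s^{-1}(\zeta)$ are jointly continuous in $(s,\zeta,E)$. Finally, \textup{(H1)--(H2)} hold for the labels $\zeta$.

The constants depend on $a$ and $A$. They depend only on $a$ if $\eta:=A(1+A)T^\beta\le1$.
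\end{Pro}
\begin{proof}
The limit $v_0=v(0)$ exists, and $|v(s)-v_0|\le As$. Let $Z=y+\ell E_0(v_0)$ and $u=\jp{Z,v_0}$. From the definition of $q$,
\begin{equation}\label{qv}
|q(s)-v_0|\lesssim s\big(u+A\Lambda(s)\big).
\end{equation}
Therefore
\begin{equation}\label{Z}
\dot Z=\cot s\,\big[E(s,q)-E_0(v_0)\big],\qquad|\dot Z|\lesssim\frac As\big(s^\beta+|q-v_0|^{1/2}\big)\lesssim A(1+A)s^{\beta-1}u^{1/2}.
\end{equation}
So $u^{1/2}$ varies by $O(\eta)$ and $Z$ converges. We also have $\ell|E_0(v(s))-E_0(v_0)|\lesssim A(1+A)s^\beta$. This proves that $\zeta=(Z(0),v_0)$ exists, and that $u\simeq\jp{\Psi_s(\zeta)}\simeq\jp\zeta$.

Conversely, let $\zeta=(z,v_0)$ be given. On the set where $|Z-z|\le1$ and $|v-v_0|\le As$, the right hand sides of the equations for $(Z,v)$ are dominated by an integrable function. Peano's argument gives a solution starting from $\zeta$ at $s=0$.

If two characteristics have the same limit, then $U(s):=\sup_{\tau\le s}|(\Delta y,\Delta v)(\tau)|$ tends to $0$ with $s$, and $|\Delta q(s)|\le sU(s)$. Hence
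\[
U(s)\lesssim A\int_0^s\frac{\omega(\tau U(\tau))}\tau\,d\tau\le A\int_0^s\Lambda(\tau)\,\omega(U(\tau))\,d\tau ,
\]
and $U=0$ by Osgood's lemma.

Joint continuity of $\Psi_s(\zeta)$ follows from this uniqueness, \eqref{Z} and Ascoli's theorem. The maps $\Psi_s$ are bijective and uniformly proper, so their inverses are jointly continuous too. For $s,s'>0$, the map $\Psi_s\circ\Psi_{s'}^{-1}$ is a flow composed with two shears, so it preserves volume. Letting $s'\to0$, so does $\Psi_s$.

Property (H2) follows from \eqref{qv} and $|w|\lesssim\jp\zeta+A\Lambda(s)$, since $A\Lambda(s)\lesssim\eta s^{-1/4}$. For (H1), suppose that $q(s)=q_0$ and $\jp\zeta\le R$. By \eqref{qv}, $\ell|E_0(v_0)-E_0(q_0)|\lesssim R$. Thus $w=(Z-\ell E_0(v_0))\cos s-v\sin s$ lies within $O(R)$ of the point $-\ell E_0(q_0)\cos s$, which does not depend on $\zeta$.
\end{proof}

\begin{Rq}\label{comp}
It follows that the operators $G\mapsto G\circ\Psi_s^{\pm1}$ are uniformly bounded on $\X$, on $\Y^{0,\infty}$ and on $L^r(\jp\xi^md\xi)$. On $\Y^{0,\infty}$, and on $L^r(\jp\xi^md\xi)$ for $r<\infty$, they are strongly continuous in $(s,E)$. Indeed, this is clear for $G\in C_c$, and such functions are dense.
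\end{Rq}

\section{Existence, modified scattering and stability}\label{Secnl}

From now on, we also view $g$ as a function of $s$, so that $g(0)=f_\infty$.

\subsection{Local solutions}

\begin{Pro}\label{local}
There is $C_1[a]$ such that the following holds for all $B>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\|f_\infty\|_\X\le B$, there is a solution on $(0,T]$ which scatters to $f_\infty$, with field in $\mathcal A([0,T],C_1B)$. The time $T$ depends only on $B$, and $T=\pi/2$ if $B$ is small.
\item If $0<s_1\le s_0$ and $\|h(s_0)\|_\X\le B$, there is a solution on $J=[s_0-T,s_0+T]\cap[s_1,\pi/2]$, with field in $\mathcal A(J,C_1B)$. The time $T$ depends only on $B$ and $s_1$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $A=C_1B$ and choose $T$ such that $\eta\le1$. Given $E\in\mathcal A([0,T],A)$, transport $f_\infty$ using the labels $\zeta$, and let $\tilde E=K*\tilde\varrho$. By Proposition \ref{flow} and Lemma \ref{field}, $\tilde E\in\mathcal A([0,T],A)$ for a suitable $C_1[a]$.

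If $E^k\to E$, then $\tilde\varrho^k(s)\to\tilde\varrho(s)$ narrowly, with a uniform $L^\infty$ bound. So $\tilde E^k\to\tilde E$ pointwise, hence uniformly by compactness. Schauder's theorem gives a fixed point. Since $q(s,\zeta)\to v_0$, it satisfies $E_0=E_\infty$. Thus $g(s)=f_\infty\circ\Psi_s^{-1}$, which converges boundedly to $f_\infty$ by Remark \ref{comp}.

For (ii), use the labels $(y,v)(s_0)$ and take $AT\le\sin s_1$. Points then move by at most $1$, so (H1)--(H2) hold with an absolute constant. The same argument applies.
\end{proof}

By \eqref{crude} and (ii), a solution can be continued in $(0,\pi/2]$ as long as $E$ stays bounded.

\subsection{The forward problem}

\begin{Pro}\label{forward}
There is $\varepsilon_1[a]>0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $B:=\|h(s_0)\|_\X$ satisfies $Bs_0\Lambda(s_0)\le\varepsilon_1$, the solution extends to $(0,s_0]$ and $\|\varrho\|_{L^1\cap L^\infty}\lesssim B$. Moreover, $E\in\mathcal A([0,s_0],C[B]B)$, where $C[B]$ is nondecreasing in $B$.
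\item A solution on $(0,s_0]$ scatters if and only if $\int_0^{s_0}\Lambda\|\varrho\|_{L^\infty}ds<\infty$. In that case $\varrho$ is bounded, $E$ is admissible on $[0,s_0]$, the asymptotic state is unique, $E_0=E_\infty$, and $g(s)=f_\infty\circ\Psi_s^{-1}$.
\end{enumerate}
\end{Pro}
\begin{proof}
(i) Let $c>0$ be small. As long as $\int_s^{s_0}\Lambda\|\varrho\|_{L^1\cap L^\infty}\le c$, Lemmas \ref{kernel}, \ref{twist} and \ref{field} give $\|\varrho\|_{L^1\cap L^\infty}\lesssim B$ on $[s,s_0]$. The integral is then $O(Bs_0\Lambda(s_0))$, which is at most $c/2$. By continuity, the solution extends to $(0,s_0]$ with this bound. In particular $|E|\lesssim B$. So \eqref{ode} and \eqref{duh} give (H2) with $M\lesssim1+B$, and Lemma \ref{field} applies.

(ii) Suppose that the integral is finite. The same lemmas apply on $(0,s_1]$ if $s_1$ is small. On $[s_1,s_0]$, displacements are bounded and Lemma \ref{field} applies directly. So $\varrho$ is bounded and $E$ is admissible. Define $\tilde g(s,z,v)=h(s,z-\ell E_0(v),v)$. By Proposition \ref{flow}, $\tilde g(s)=\tilde f_\infty\circ\Psi_s^{-1}$ for some $\tilde f_\infty\in\X$. Since $q(s)\to v_0$, we have $E_0=K*\int\tilde f_\infty\,dx$. By Remark \ref{comp}, the solution scatters to $\tilde f_\infty$.

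Conversely, suppose that it scatters to $f_\infty$. Then $\|\varrho\|_{L^\infty}\lesssim\|h\|_\X\lesssim\Lambda^a$, so the integral is finite. The functions $g$ and $\tilde g$ have the same marginal in $v$, hence so do their limits. Therefore $E_\infty=E_0$, $g=\tilde g$ and $f_\infty=\tilde f_\infty$.
\end{proof}

For large $t$, $\Lambda\|\varrho\|_{L^\infty}|ds|\simeq t\log t\,\|\rho\|_{L^\infty}dt$. This proves Theorem \ref{Th3}(ii).

\subsection{Uniqueness and stability}

\begin{Pro}\label{unique}
Two solutions coincide if they agree at some time, or if they scatter to the same state.
\end{Pro}
\begin{proof}
We compare the characteristics of the two solutions that have the same label. In the first case, $U(s)=\sup_\xi|(\Delta y,\Delta v)(s)|$ is locally bounded. Lemma \ref{kernel} gives $\|\Delta E\|_{L^\infty}\lesssim\omega(U)$, and Osgood's lemma gives $U=0$.

In the second case, Proposition \ref{forward}(ii) shows that both fields are admissible, with the same $E_0$. For each $\zeta$, the quantity $u(s)=\sup_{\tau\le s}|(\Delta y,\Delta v)(\tau)|$ tends to $0$ with $s$, and $|\Delta q(s)|\le su(s)$. Hence
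\[
u(s)\lesssim\int_0^s\Big(\Lambda(\tau)\,\omega(u(\tau))+\frac{\|\Delta E(\tau)\|_{L^\infty}}{\tau}\Big)d\tau .
\]
Using first $\|\Delta E(\tau)\|_{L^\infty}\lesssim\tau^\beta$ and $\omega(u)\le1+u$, Gr\"onwall's lemma shows that $U=\sup_\zeta u$ is bounded. Lemma \ref{kernel} then gives $\|\Delta E(\tau)\|_{L^\infty}\lesssim\omega(\tau U)\le\tau\Lambda(\tau)\omega(U)$. So $U(s)\lesssim\int_0^s\Lambda\,\omega(U)$, and $U=0$.
\end{proof}

\begin{Pro}\label{stab}
Let $f$ be a scattering solution on $\R_+$, and let $f_*$ be either its initial or its asymptotic state. Let $f_*^k\to f_*$ boundedly. For large $k$, the solutions with data $f^k_*$ exist on $\R_+$ and scatter. Their densities $\varrho^k$ are uniformly bounded, their fields lie in a fixed set $\mathcal A([0,\pi/2],A')$, and $E^k\to E$ uniformly.
\end{Pro}
\begin{proof}
We start with an observation. Suppose that the $E^k$ are uniformly admissible on a compact interval $J$, and that the data converge boundedly at one time of $J$. By continuity of the flow with respect to the field, every limit point of $(E^k)$ is the field of a solution with the limiting data. By uniqueness, $E^k\to E$ uniformly on $J$. The solutions then converge boundedly at all times of $J$.

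Let $A=\sup|E|$, and assume that $f_*$ is the initial state. As long as $|E^k|\le A+1$, \eqref{crude} gives $\|h^k(s)\|_\X\le B\Lambda(s)^a$, with $B$ independent of $k$ and $s$. Choose $s_1$ such that $Bs_1\Lambda(s_1)^{a+1}\le\varepsilon_1$. Proposition \ref{local}(ii) extends $h^k$ in $[s_1,\pi/2]$ by steps of a fixed length. After each step, the observation restores the bound $|E^k|\le A+1$ for large $k$. We reach $s_1$ in finitely many steps, and Proposition \ref{forward}(i) covers $[0,s_1]$.

If $f_*$ is the asymptotic state, Proposition \ref{local}(i) covers a fixed interval $[0,s_1]$, and the same steps cover $[s_1,\pi/2]$. In both cases, we finally apply the observation on $[0,\pi/2]$.
\end{proof}

Theorem \ref{Th1} follows from Propositions \ref{local}(i), \ref{forward} (with $s_0=\pi/2$) and \ref{unique}, together with Remark \ref{comp}, except for (C) when $N\ge1$. Indeed, for small data we have $\eta\le1$, so all constants depend only on $a$. Since $\W_+(f_\infty)=f_\infty\circ\Psi_{\pi/2}^{-1}$, Proposition \ref{stab} and Remark \ref{comp} give the first two items of Theorem \ref{Th2}, and the third one for $N=0$.

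\section{Large solutions}\label{Seclarge}

\subsection{Global existence}
Elements of $\X$ may have infinite kinetic energy. Global existence with infinite energy is known under other hypotheses \cite{CZ,Gr}. Here we truncate the data at a level that depends on the solution. We then use the decomposition of Pfaffelmoser and Schaeffer \cite{Pf,Sc}, in a form close to that of Pallard \cite{Pal}, and keep track of the energy.

\begin{Pro}\label{global}
If $f_0\in\X$ is nonnegative, the solution is global, for $\lambda=\pm1$.
\end{Pro}
\begin{proof}
We use the original variables. Let the solution exist on $[0,T)$ with $T<\infty$, and fix $T'<T$. Constants may depend on $T$ and $\|f_0\|_\X$, but not on $T'$. Set
\[
Q=2+\sup\int_0^{T'}|F(t,X(t))|\,dt,
\]
where the supremum is over all characteristics $(X,V)$. Since $\rho\lesssim Q^3$, it suffices to prove that $Q\lesssim1$.

\emph{Step 1. Truncation.} Write $f=f_1+f_2$, where $f_1$ is carried by the initial points with $\jp\xi\le Q^{2/3}$. Then $f_2\lesssim Q^{-2}$ everywhere, and $f_2\lesssim|v|^{-a}$ for $|v|\ge2Q$. Hence $\rho_2\lesssim Q$ and $|F_2|\lesssim Q^{2/3}$.

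The function $f_1$ is bounded and compactly supported, with $|v|\le2Q$ on its support. Let
\[
\mathcal K=\frac12\iint|v|^2f_1,\qquad\mathcal U=\frac1{8\pi}\iint\frac{\rho_1(x)\rho_1(x')}{|x-x'|}.
\]
The usual interpolation inequalities give $\|\rho_1\|_{L^{5/3}}\lesssim\mathcal K^{3/5}$ and $\mathcal U\lesssim\|\rho_1\|_{L^{6/5}}^2\lesssim\mathcal K^{1/2}$. Moreover,
\[
\frac d{dt}(\mathcal K-\lambda\,\mathcal U)=\iint F_2\cdot vf_1=O\big(Q^{2/3}\mathcal K^{1/2}\big),\qquad\mathcal K(0)\lesssim Q^{4/3}.
\]
We conclude that $\mathcal K\lesssim H:=Q^{4/3}$ on $[0,T']$.

\emph{Step 2. The force along a trajectory.} Let $P=H^{2/7}$. We may assume that $Q-2>P$, since $Q\lesssim1$ otherwise. By continuity, there is $d\in(0,T')$ such that the supremum of $\int_I|F(t,X(t))|dt$, over all characteristics and all intervals $I$ of length at most $d$, equals $P$.

Fix such an interval, a characteristic $(\hat X,\hat V)$, and $L>0$. We split $\int_I\iint f_1|x-\hat X(t)|^{-2}$ into three regions.
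\begin{itemize}
\item The region $\min(|v|,|v-\hat V|)\le5P$. Its density $\tilde\rho$ is at most $\min(\rho_1,CP^3)$. It contributes
\[
O\big(d\,\|\tilde\rho\|_{L^{5/3}}^{5/9}\|\tilde\rho\|_{L^\infty}^{4/9}\big)=O(dH^{1/3}P^{4/3})=O(dH^{5/7}).
\]
\item The part of the complement where $|x-\hat X|\le r:=L|v|^{-2}|v-\hat V|^{-1}$. Integrating first in $x$, it contributes at most
\[
CdL\int_{5P\le|v|\le2Q}\frac{dv}{|v|^2|v-\hat V|}\lesssim dL\log Q .
\]
\item The remaining region. Let $(X,V)$ visit it at some time of $I$, with relative velocity $u$. On $I$, $V$ varies by at most $P$ and $V-\hat V$ by at most $2P$. So $(X-\hat X)\cdot u/|u|$ increases with speed at least $|u|/2$, and $r\simeq L|V(t_0)|^{-2}|u|^{-1}$, where $t_0=\min I$. The time integral along this trajectory is therefore $O(1/(r|u|))=O(|V(t_0)|^2/L)$. Integrating against $f_1(t_0)$ gives $O(H/L)$.
\end{itemize}
The field $F_2$ adds $O(dH^{1/2})$. Taking the supremum,
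\[
P\le C\big(dH^{5/7}+dL\log Q+H/L\big).
\]
With $L=2CH/P=2CH^{5/7}$, we get $P/d\lesssim H^{5/7}\log Q$. Covering $[0,T']$ by intervals of length $d$ yields
\[
Q-2\le2TP/d\lesssim Q^{20/21}\log Q .
\]
Hence $Q\lesssim1$.
\end{proof}

If $f_\infty\ge0$, the solution of Proposition \ref{local}(i) is nonnegative. Applying Proposition \ref{global} backward in time proves Theorem \ref{Th3}(i).

\subsection{Spherically symmetric solutions in the repulsive case}
We prove Theorem \ref{Th3}(iii). The solution is global and spherically symmetric, and we have to check the condition in (ii). For this purpose we may decrease $a$, so we assume $3<a<4$. The first step is Horst's angular momentum argument \cite{Ho}.

Along a characteristic, $\ddot X=b(t)X$, where $b\ge0$ is locally bounded. Thus $X(t)=\alpha(t)x+\gamma(t)v$, where $\ddot\gamma=b\gamma$, $\gamma(0)=0$ and $\dot\gamma(0)=1$. It follows that $\gamma(t)\ge t$, and so
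\[
|X(t)|\ge t|v^\perp|,
\]
where $v^\perp$ is the component of $v$ orthogonal to $x$.

Let $P(s)=2+\int_s^{\pi/2}\|E(\tau)\|_{L^\infty}\,d\tau/\sin\tau$. Each point $(y,v)(s)$ lies within $P(s)$ of its initial position $\xi$, so $\varrho\lesssim P^3$. Fix $s\le\pi/4$ and split the initial points at $\jp\xi=P(s)$. The outer part has density $O(P^{3-a})$, so it contributes $O(1)$ to $E$. The inner part is spherically symmetric, and its mass in $\{|x|\le r\}$ at time $t$ is at most
\[
C\iint_{\jp\xi\le P,\ |v^\perp|\le r/t}\jp\xi^{-a}\,d\xi\lesssim\frac{r^2}{t^2}\int_{\{z\in\R^4:\,|z|\le P\}}\jp z^{-a}dz\lesssim\frac{r^2}{t^2}P^{4-a}.
\]
By Newton's theorem, $\|E(s)\|_{L^\infty}\lesssim P^{4-a}$, that is, $-\dot P\lesssim P^{4-a}/s$. Since $a>3$, this integrates to $P^{a-3}\lesssim\Lambda(s)$. Hence $\|\varrho(s)\|_{L^\infty}\lesssim\Lambda(s)^{3/(a-3)}$, and Proposition \ref{forward}(ii) applies. \qed

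\section{Regularity and continuity of the wave operators}\label{Secreg}

Let $N\ge1$ and $n:=Np\in(6,\infty]$. In this section, $\Lambda$ stands for $\Lambda(s)$. Large exponents $C$ and small exponents $\kappa>0$ may change from line to line, and $\kappa$ depends only on $a$ and $N$. Implicit constants may depend on the bounds in the hypotheses.

\subsection{Local norms}
For a unit ball $B$, let $\jp B$ be the bracket of its centre. For $0\le k\le N$, set
\[
|G|_{k,B}=\sum_{j\le k}\|\nabla^jG\|_{L^{n/j}(B)},\qquad|G|_k=\sup_B|G|_{k,B},
\]
with $n/0=\infty$. By H\"older's inequality, these are algebra norms. Since $n>6$, Sobolev embedding shows that $|G|_{N,B}\simeq\|G\|_{W^{N,p}(B)}$ and that $|G|_1$ controls a H\"older norm. Functions of $q$ or of $v$ alone are also regarded as functions on $\R^6$.

Let $\Phi$ be a volume-preserving $C^1$ diffeomorphism of $\R^6$ with $|\nabla\Phi|_{k-1}\le L$, where $L\ge1$. Then
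\begin{equation}\label{chain}
|G\circ\Phi|_{j,B}\lesssim L^C\sup_{B'\cap\Phi(B)\ne\emptyset}|G|_{j,B'}\quad(j\le k),\qquad|\nabla\Phi^{-1}|_{k-1}\lesssim L^C .
\end{equation}
Indeed, $\nabla^j(G\circ\Phi)$ is a sum of terms
\[
(\nabla^iG)\circ\Phi\ \prod_{r=1}^i\nabla^{1+j_r}\Phi,\qquad\sum_rj_r=j-i,
\]
to which H\"older's inequality applies, and $\Phi(B)$ is covered by $O(L^6)$ unit balls. The bound on the inverse follows by induction from $\nabla\Phi^{-1}=(\operatorname{adj}\nabla\Phi)\circ\Phi^{-1}$. Both arguments are local.

Let $\Phi_s:(y,v)(s_0)\mapsto(y,v)(s)$ be the flow starting from a fixed time $s_0>0$.

\begin{Lem}\label{deriv}
Let $1\le k\le N$. If $E$ is admissible and $C^1$ in $q$, with $|\nabla E(s)|_{k-1}\lesssim\Lambda^C$, then
\[
|\nabla q(s)|_{k-1}+|\nabla v(s)|_{k-1}\lesssim1,\qquad|\nabla\Phi_s|_{k-1}\lesssim\Lambda^C .
\]
\end{Lem}
\begin{proof}
By mollification, we may assume that $E$ is smooth in $q$. We argue by induction on the order $j\le k$. The derivative $\nabla^j(E\circ q)$ equals $\nabla E(q)\nabla^jq$ plus terms as above with $i\ge2$. By induction, these terms are $O(\Lambda^C)$ in $L^{n/(j-1)}(B)$. The kernel in \eqref{duh} is bounded and $\Lambda^C$ is integrable, so Gr\"onwall's lemma bounds $\nabla^jq$ in this space. Integrating \eqref{ode} then bounds $\nabla^jv$ and $\nabla^jy$.
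\end{proof}

\begin{Lem}\label{dens}
Let $h$ be a scattering solution on $(0,\pi/2]$. Assume that, for some $s_0>0$, $|h(s_0)|_{N,B}\lesssim\jp B^{-a}$ for all $B$. Then $|\varrho(s)|_N\lesssim\Lambda^C$.
\end{Lem}
\begin{proof}
We first bound $\nabla E$. Take $s\le s_0$ and two characteristics at distance $d\le s/3$ at time $s$. Let
\[
U(\tau)=d/s+\sup_{[s,\tau]}|(\Delta y,\Delta v)| .
\]
Then $|\Delta q(\tau)|\le\tau U(\tau)$, so $U(\tau)\le3d/s+C\int_s^\tau\Lambda\,\omega(U)$. By Osgood's lemma, and since $|\Phi_s-\mathrm{id}|\lesssim\Lambda$, the map $\Phi_s^{-1}$ is H\"older on unit balls, with a fixed exponent and a constant $O(s^{-C})$. The case $s\ge s_0$ is a direct application of Osgood's lemma.

The same H\"older bound then holds for $h(s)$, with a smaller exponent. We interpolate it with $|h(s)|\lesssim\Lambda^a\jp{y,v}^{-a}$, keeping a decay of order greater than $3$, and integrate in $w$. This gives $\|\varrho(s)\|_{C^\gamma}\lesssim s^{-C}$ for some $\gamma>0$. Since $\varrho$ is bounded in $L^1\cap L^\infty$, the classical logarithmic estimate shows that $E(s)\in C^1$, with
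\[
\|\nabla E(s)\|_{L^\infty}\lesssim\log(2+\|\varrho(s)\|_{C^\gamma})\lesssim\Lambda .
\]

Now suppose that $|\nabla E|_{k-1}\lesssim\Lambda^C$, which we know for $k=1$. Lemma \ref{deriv} and \eqref{chain} give $|h(s)|_{k,B}\lesssim\Lambda^C\jp B^{-a}$. Summing over unit balls in $w$, and using $a>3$, we get $|\varrho(s)|_k\lesssim\Lambda^C$. If $k<N$ and $n<\infty$, then $1<n/j<\infty$ for $1\le j\le k$. Interior Calder\'on--Zygmund estimates give $|\nabla E|_k\lesssim\Lambda^C$, and the induction continues.

If $n=\infty$, we first run the argument with a finite $n>6N$. This bounds $\nabla^jE=K*\nabla^j\varrho$ in $L^\infty$ by $\Lambda^C$, for $j\le N$. We then perform the step $k=N$ with $n=\infty$.
\end{proof}

\subsection{Composition with the modified flow}
Let $E^\epsilon$ be the mollification of $E$ in $q$ by a nonnegative radial kernel supported in $\{|q|\le\epsilon\}$. Let $P_\epsilon E=E^\epsilon-E^{\epsilon/2}$. We say that an admissible field is \emph{$A$-regular} if
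\[
|\nabla P_\epsilon E(s)|_{N-1}\le A\epsilon^{1/4}\qquad\text{for all $s$ and all }0<\epsilon\le1 .
\]
This condition is convex, and closed under uniform convergence. For a regular field, summing over dyadic scales gives
\begin{equation}\label{split}
\|E-E^\epsilon\|_{L^\infty}+|\nabla(E-E^\epsilon)|_{N-1}\lesssim\epsilon^{1/4},\qquad\|\nabla^jE^\epsilon\|_{L^\infty}\lesssim\epsilon^{-j}.
\end{equation}

By Newton's theorem, $P_\epsilon K$ is supported in $\{|q|\le\epsilon\}$ and is $O(|q|^{-2})$. Its norm in the dual space $L^{n'}$ is therefore $O(\epsilon^{1/2})$. If $E=K*\varrho$ is admissible, Young's inequality yields
\begin{equation}\label{blocks}
|\nabla P_\epsilon E(s)|_{N-1}\lesssim\epsilon^{1/2}|\varrho(s)|_N,\qquad|\nabla P_\epsilon(E(s)-E(s'))|_{N-1}\lesssim\epsilon^{-N}|s-s'|^\beta .
\end{equation}
In particular, \emph{the field of a solution as in Lemma \ref{dens} is regular}. To see this, use the first bound when $s\ge s':=\epsilon^{(N+1)/\beta}$, and compare with the time $s'$ when $s\le s'$.

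We now take $s_0=\pi/2$. Let $\Theta_s=\Psi_s\circ\Psi_{\pi/2}^{-1}$, which maps the initial point $(x,v)$ to $(z,v)(s)$, where $z=y+\ell E_0(v)$.

\begin{Pro}\label{compY}
There is $\delta_0[a,N]>0$ such that the following holds for $0<\delta\le\delta_0$. When $E$ ranges over the $A$-regular elements of $\mathcal A([0,\pi/2],A)$ and $s$ over $[0,\pi/2]$, the operators $G\mapsto G\circ\Theta_s^{\pm1}$ are uniformly bounded on $\Y$ and strongly continuous in $(s,E)$.
\end{Pro}
\begin{proof}
Fix a unit ball $B$, let $R=\jp B$, and write $\|G\|_B=\|G\|_{L^\infty(B)}+|\nabla G|_{N-1,B}$. By \eqref{split}, Lemma \ref{deriv} applies with $k=N$. With \eqref{chain}, it also gives $|\nabla\Theta_s|_{N-1}\lesssim\Lambda^C$.

\emph{Step 1. Late times.} Let $s'/2\le s\le s'\le R^{-2}$. Then
\[
z(s)-z(s')=\int_{s'}^s\cot\tau\,\big[E(\tau,q(\tau))-E_0(v(s'))\big]d\tau+\ell(s)\big[E_0(v(s))-E_0(v(s'))\big].
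\]
In the norm $\|\cdot\|_B$, the maps $q(\tau)$, $v(s)$ and $v(s')$ differ by $O(sR\Lambda^C)=O(s^{1/2}\Lambda^C)$. We split the field as in \eqref{split} and use \eqref{chain}. Each bracket then has norm at most
\[
C\Lambda^C\big(\epsilon^{1/4}+\epsilon^{-N-1}s^\beta\big).
\]
Choosing for $\epsilon$ a small power of $s$ and summing over dyadic intervals, we obtain
\begin{equation}\label{late}
\|\Theta_s-\Theta_{s'}\|_B\lesssim(s')^\kappa,\qquad0\le s\le s'\le R^{-2}.
\end{equation}

\emph{Step 2. Early times.} Let $s\ge R^{-2}$, so that $\Lambda\lesssim\log2R$. By \eqref{split} and the decay of $E$,
\[
|\nabla E|_{N-1,B'}\lesssim\inf_{\epsilon\le1}\big(\epsilon^{1/4}+\epsilon^{-N}\jp{B'}^{-\beta}\big)\lesssim\jp{B'}^{-\kappa}
\]
for every unit ball $B'\subset\R^3$. By \eqref{duh}, $q(\tau)=x\sin\tau+v\cos\tau+O(1)$. Hence $|q(\tau)|\ge R^{1/2}$ on $B$, except for a set of times of measure $O(R^{-1/2})$. By \eqref{chain}, the function $\chi(\tau)=|\nabla E(\tau,q(\tau))|_{N-1,B}$ satisfies
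\[
\chi\lesssim\log^C2R\ \text{ on }[R^{-2},\pi/2],\qquad\int_{R^{-2}}^{\pi/2}\chi\,d\tau\lesssim R^{-\kappa}.
\]
Differentiating \eqref{duh} and \eqref{ode} in $x$, we get first
\[
|\nabla_xq(s)-\sin s\,\mathrm I|_{N-1,B}+|\nabla_xv(s)|_{N-1,B}\lesssim R^{-\kappa},
\]
and then
\[
|\nabla_xz(s)-\mathrm I|_{N-1,B}\lesssim\int_s^{\pi/2}\chi(\tau)\,\frac{\tau+R^{-\kappa}}\tau\,d\tau+\Lambda^CR^{-\kappa}\lesssim R^{-\kappa/2}.
\]
Write $\Theta_s-\mathrm{id}=\theta=(\theta^x,\theta^v)$. Together with \eqref{late}, we have shown that for all $s\in[0,\pi/2]$,
\begin{equation}\label{theta}
\|\theta^x\|_B\lesssim\log^C2R,\qquad\|\theta^v\|_B\lesssim1,\qquad|\nabla_x\theta|_{N-1,B}\lesssim R^{-\kappa}.
\end{equation}

\emph{Step 3. Boundedness.} Let $\delta_0=\kappa/N$, with $\kappa<1$ as in \eqref{theta}. In the region $\jp\xi\simeq R$, use the dilation $D(x,v)=(R^\delta x,v)$. By \eqref{theta}, the volume-preserving map $\tilde\Theta=D^{-1}\circ\Theta_s\circ D$ moves points by $O(1)$ and satisfies $|\nabla\tilde\Theta|_{N-1}\lesssim1$ there. Indeed, a derivative involving $x$ costs at most $R^{N\delta}\le R^\kappa$, while $\theta^x$ is divided by $R^\delta$. By \eqref{chain},
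\[
\|G\circ\tilde\Theta^{\pm1}\|_{W^{N,p}(B)}\lesssim\|G\|_{W^{N,p}(CB)} .
\]
In this region, the weighted part of $\|G\|_\Y$ is equivalent to $R^{a+3\delta/p}\|G\circ D\|_{W^{N,p}}$. Summing over the balls and over dyadic $R$ gives the uniform bound. If $p=\infty$, then $E(s)$ is $C^N$ by \eqref{split}, and so are $\Theta_s^{\pm1}$. Thus, for every $p$, the operators preserve the closure of $C_c^\infty$.

\emph{Step 4. Continuity.} Let $(s_k,E^k)\to(s,E)$. We claim that $\|\Theta^k_{s_k}-\Theta_s\|_B\to0$ for every $B$. By \eqref{late}, we may assume that the times stay away from $0$. The flows converge uniformly on $B$. So \eqref{split} gives
\[
(\nabla^iE^k)\circ q^k\to(\nabla^iE)\circ q\quad\text{in }L^{n/(i-1)}(B),\qquad1\le i\le N,
\]
uniformly in time, and likewise for $(\nabla^iE_0^k)\circ v^k$. Subtract the differentiated forms of \eqref{duh} and \eqref{ode}. Gr\"onwall's lemma and an induction on the order, as in Lemma \ref{deriv}, prove the claim.

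It follows that $G\circ\Theta^k_{s_k}\to G\circ\Theta_s$ in $\Y$ for $G\in C_c^\infty$, and then for all $G\in\Y$ by density. The inverse operators are uniformly bounded, so they converge strongly as well.
\end{proof}

\subsection{The homeomorphism property}
Let $f_0\in\mathcal D_+\cap\Y$. By Lemma \ref{dens}, its field is regular. By Proposition \ref{compY}, $g(s)=f_0\circ\Theta_s^{-1}$ is continuous on $[0,\pi/2]$ with values in $\Y$. In particular, $f_\infty\in\Y$ and (C) holds.

Now let $f_\infty\in\mathcal O_+\cap\Y$. We repeat the proof of Proposition \ref{local}(i) in the subset of $A'$-regular fields. Given such a field on $[0,T]$, extend it by $E(T)$ to later times. Since $\Psi_s=\Theta_s\circ\Theta_0^{-1}$, Proposition \ref{compY} bounds $f_\infty\circ\Psi_s^{-1}$ in $\Y$. Undoing the shear with \eqref{chain}, the transported function $\tilde h$ satisfies
\[
|\tilde h(s)|_{N,B}\le C[A']\Lambda^C\jp B^{-a},\qquad\text{hence}\qquad|\tilde\varrho(s)|_N\le C[A']\Lambda^C .
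\]
We also have $|\tilde\varrho(0)|_N\lesssim\|f_\infty\|_\Y$. By \eqref{blocks},
\begin{align*}
|\nabla P_\epsilon\tilde E(s)|_{N-1}&\le C\|f_\infty\|_\Y\,\epsilon^{1/2}+C[A']\min\big(\epsilon^{1/2}\Lambda^C,\epsilon^{-N}s^\beta\big)\\
&\le\big(C\|f_\infty\|_\Y+C'[A']\,T^\kappa\big)\epsilon^{1/4}.
\end{align*}
The subset is therefore invariant if $A'=C\|f_\infty\|_\Y+1$ and $T$ is small. By Proposition \ref{unique}, the resulting fixed point is the field of the solution scattering to $f_\infty$. So Lemma \ref{dens} applies with $s_0=T$, and the field is regular on $[0,\pi/2]$. Hence $f_0=f_\infty\circ\Theta_0\in\Y$.

Finally, consider a sequence of initial or asymptotic states converging in $\Y$ to a point of $\mathcal D_+$ or $\mathcal O_+$ respectively. By Proposition \ref{stab}, all the bounds above are uniform along the sequence, and the fields converge. Proposition \ref{compY} then shows that $\W_+^{-1}$ and $\W_+$ are continuous in $\Y$. This completes the proof of Theorem \ref{Th1} and of the third item of Theorem \ref{Th2}.

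\subsection{Failure of uniform continuity}
We use a moving bump, as Inci \cite{In} did for the Euler equations. The argument covers $N=0$ as well.

Let $\varphi\in C_c^\infty$ be nonnegative, nonzero and spherically symmetric. For small $\epsilon>0$, let $\Theta^\epsilon$ be the map $\Theta_0$ of the solution with data $\epsilon\varphi$. Let $\xi_0=(x_0,x_0)$, with $|x_0|$ large. By \eqref{duh}, the characteristic starting from $\xi_0$ stays outside the support of the density. It moves along a ray and feels a radial force of fixed sign. So its velocity changes, and $\Theta^\epsilon(\xi_0)\ne\xi_0$.

Fix a small $r>0$. Choose $b_k\in C_c^\infty$ with $\|b_k\|_\Y=r$ and supports shrinking to $\xi_0$. Then $b_k\to0$ boundedly. By Proposition \ref{stab}, the maps $\Theta_0$ associated with $b_k$ and with $b_k+\epsilon\varphi$ converge locally uniformly to $\mathrm{id}$ and to $\Theta^\epsilon$. For large $k$, the two transported copies of $b_k$ therefore have disjoint supports. By the uniform bounds on the composition operators,
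\[
\big\|\W_+^{-1}(b_k+\epsilon\varphi)-\W_+^{-1}(b_k)\big\|_\Y\ge cr-C\epsilon ,
\]
with $c,C>0$ independent of $\epsilon$. The two data are at distance $\epsilon\|\varphi\|_\Y$, and $\epsilon$ is arbitrarily small. This proves the last item of Theorem \ref{Th2}. \qed

\end{document}
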